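\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{\tilde v}
\newcommand{\ba}{\bar\alpha}
\newcommand{\hta}{\hat\tau}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp convergence rates for interface tracking and hole filling in one-dimensional Generalized Porous Medium Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove error estimates for the explicit interface tracking scheme of DiBenedetto, Hoff and Monsaingeon for $\partial_tu=\partial^2_{xx}\Phi(u)$. For semiconvex nondegenerate data, the pressure, the interfaces and the hole-filling time all converge at the rate $\cO(\Delta x)$, before and after the collision. For arbitrary Lipschitz data and $\Phi(u)\approx u^m$ near zero, the interfaces converge with order $\min\{1/2,1/(m-1)\}$ up to logarithms, and this order is optimal for every $m>1$. We also obtain a uniform rate for the pressure which is optimal for $m\geq3$, and we show that without nondegeneracy the pressure is not first order accurate, whatever $m$.
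\end{abstract}

\section{Introduction}
This paper concerns the accuracy of a finite difference method for nonnegative, compactly supported solutions of the Generalized Porous Medium Equation
\begin{equation}
\partial_tu=\partial^2_{xx}\Phi(u),\qquad (x,t)\in Q_T=\R\times(0,T).\tag{GPME}
\end{equation}
The method computes the interfaces $\zeta(t)$ which bound the support, together with the pressure $v=\Psi(u)=\int_0^u\Phi'(s)s^{-1}\dd s$. With $U=\Psi^{-1}$ and $\sigma=\Phi'\circ U$, the pressure equation is
\begin{equation}
\partial_tv=\sigma(v)\partial^2_{xx}v+|\partial_xv|^2 .\label{eq:v}
\end{equation}
Our hypotheses are those of \cite{M16}. The initial pressure satisfies $0\le v^0\le M$ and $\operatorname{Lip}(v^0)\le\gamma_0$. Its support is one compact interval or the union of two disjoint ones, called patches. The nonlinearity satisfies $\sigma\in\mathcal C^1([0,\infty))\cap\mathcal C^2((0,\infty))$, $\sigma(0)=0$, $\sigma'>0$, and
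$$
0<s_1\le\sigma'\le S_1,\qquad |\sigma''|\le S_2\qquad\text{on }(0,M].
$$
We refer to \cite{V07} for well-posedness, stability and comparison. The rates will depend on $\sigma$ only through
$$
m:=1+\sigma'(0),\qquad \alpha:=\frac1{m-1},\qquad\ba:=\min\{\alpha,1\}.
$$
For the pure Porous Medium Equation (PME) $\Phi(u)=u^m$ this is the usual exponent. In general $U'=U/\sigma$, so $U(v)\asymp v^\alpha$ and $U'(v)\asymp v^{\alpha-1}$ for bounded $v$.

Difference schemes for \eqref{eq:v} were introduced in \cite{GJ71,TM83}. For the pure PME and one patch, DiBenedetto and Hoff \cite{DBH84} designed the scheme studied here. They bounded its pressure and interface errors by small $m$-dependent powers of $\Delta x$, with logarithmic factors. Related methods were analysed in \cite{H85,HL87}. Monsaingeon \cite{M16} extended the scheme to general $\Phi$ and to two colliding patches. He proved convergence of the pressure, the interfaces and the filling time by compactness, observed algebraic rates numerically, and left error estimates open. For other discretizations, see the $L^1$ rates for monotone conservative schemes in \cite{KRS} and the convergence of a particle method in \cite{DFM}. We know of no earlier rate for the scheme of \cite{M16} with general $\Phi$ or with a collision, and of no sharp rate even for the pure PME.

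We obtain the following orders of convergence in $\Delta x$, up to logarithms. All of them are uniform on $[0,T]$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc|c}
&\multicolumn{3}{c|}{all Lipschitz data}&nondegenerate data\\
&$m\le2$&$2\le m\le3$&$m\ge3$&all $m>1$\\\hline
interfaces, filling time&$\frac12$&$\frac12$&$\frac1{m-1}$&$1$\\
pressure in $Q_T$&$\frac23$&$\frac2{m+1}$&$\frac1{m-1}$&$1$\\
pressure where $v\geq c>0$&$1$&$\frac1{m-1}$&$\frac1{m-1}$&$1$
\end{tabular}
\end{center}
For semiconvex data there is no logarithm in the last column, and none in the others unless $m\in\{2,3\}$. The interface order is optimal for every $m$, and the uniform pressure order is optimal for $m\ge3$. For $m<3$ we prove that the best uniform pressure order is smaller than $1$, but we do not determine it.

The proof follows the exact flow started from the numerical solution at each intermediate time, as in the error formula for Lipschitz semigroups \cite{B00}. The residual of the scheme is thus tested against a Green function of the linearized equation. Combining duality with a one-sided second derivative bound, here of Aronson-B\'enilan type \cite{AB79}, is familiar for Hamilton-Jacobi equations \cite{LT01,E10}. The main new ingredient is a bound on the Green function which remains valid as the solution approaches vacuum (Lemma~\ref{lem:green}).

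Section~\ref{sec:scheme} recalls the scheme and gives the discrete estimates. Section~\ref{sec:lin} treats the linearized equation and the error formula. The rates for general data are proved in Section~\ref{sec:general} (Theorem~\ref{th:general}). Section~\ref{sec:first} deals with nondegenerate data and the filling time (Theorems~\ref{th:first} and~\ref{th:fill}). The lower bounds are in Section~\ref{sec:opt} (Theorem~\ref{th:opt}).

\section{The scheme}\label{sec:scheme}
Write $h=\Delta x$, $x_k=kh$, $t^n=n\Delta t$, $\beta=\Delta t/h^2$, and
$$
w_k^n=\frac{v_k^n-v_{k-1}^n}h,\qquad \overline w_k^n=D_0v_k^n=\frac{w^n_k+w^n_{k+1}}2,\qquad Z_k^n=D^2v_k^n=\frac{w_{k+1}^n-w_k^n}h .
$$
For a patch with numerical interfaces $\zeta^n_l<\zeta^n_r$, call $x_k$ \emph{active} if $\zeta_l^n+h\le x_k\le\zeta_r^n-h$. If $x_K$ is the last active node, then $[x_K,\zeta_r^n]$ is the right \emph{boundary layer}. One step of the scheme is
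\begin{equation}
\frac{v_k^{n+1}-v_k^n}{\Delta t}=(\sigma(v_k^n)+\eps)Z_k^n+(\overline w_k^n)^2\quad(x_k\text{ active}),\qquad
\frac{\zeta_r^{n+1}-\zeta_r^n}{\Delta t}=\frac{v_K^n}{\zeta_r^n-x_K}.\label{eq:scheme}
\end{equation}
The values $v^{n+1}_k$ for $k>K$ are those of the function which is affine on $[x_K,\zeta_r^{n+1}]$ and vanishes from $\zeta_r^{n+1}$ on. The left end is symmetric. Initially the interfaces are exact and $v_k^0=v^0(x_k)$ at active nodes. The layers are affine at $n=0$ too, as the proofs in \cite{M16} require. Thus $\zeta_r$ always moves with speed $-w^n_{K+1}$.

Two patches are computed separately up to the last time $T_h^*$ at which their internal interfaces are more than $h$ apart. From then on they are treated as one patch. We denote by $v_h$ and $\zeta_h$ the piecewise linear interpolants on the grid used in \cite{M16}, and we impose the stability condition of that paper:
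\begin{equation}
\begin{gathered}
\beta^{-1}\ge2(\sigma(M)+\eps)+\gamma_0h(4+3S_1)+\gamma_0^2h^2S_2/2,\\
\gamma_0h(27+9s_1+3S_1+hS_2/4)\le\eps\le C_\eps h .
\end{gathered}\tag{CFL}
\end{equation}
Throughout, $h$ is small. The constants $c,C>0$ may depend on $\sigma,M,\gamma_0,C_\eps,T$ and the initial support. They may also depend on the semiconvexity or nondegeneracy constants of $v^0$ when these properties are assumed. We argue for right interfaces only.

\subsection{A priori discrete estimates}
We use the following results of \cite{M16} (Lemmas 2.1--2.4, Proposition 3.1 and Theorems 1--3 of the arXiv version).

\begin{prop}[\cite{M16}]\label{prop:M}
(i) One has $0\le v_k^n\le M$ and $|w_k^n|\le\gamma_0$. The new slope in the right layer is a convex combination of $w_K^n$ and $w^n_{K+1}$. Between two active nodes the new slope is the convex combination
$$
w_k^{n+1}=(1-2\mathsf a)w_k^n+(\mathsf a-\mathsf b)w_{k-1}^n+(\mathsf a+\mathsf b)w^n_{k+1},
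$$
where $\mathsf a=\beta\big(\frac{\sigma(v_k^n)+\sigma(v_{k-1}^n)}2+\eps\big)$ and $\mathsf b=\beta h\big(\frac{\varsigma w_k^n}2+\frac{w_{k-1}^n+2w_k^n+w_{k+1}^n}4\big)$ for some $\varsigma\in[0,S_1]$.

(ii) Let $\underline z$ solve $\underline z'=\gamma_0^2S_2\underline z+(2+s_1)\underline z^2$ with $\underline z(0^+)=-\infty$. Then $Z_k^n\ge\underline z(t^n)$. The proof is an induction on $n$, which gives $Z_k^n\ge\underline z(t'+t^n)$ if $Z^0\ge\underline z(t')$ for a fixed $t'>0$.

(iii) As $h\to0$, $v_h$ and the external interfaces converge uniformly to the exact ones.
\end{prop}

We call $v^0$ \emph{semiconvex} if $\partial^2_{xx}v^0\ge-C$ in $\mathcal D'(\R)$. This holds for instance if $v^0$ is $\mathcal C^{1,1}$ on each patch. With $C_0$ large, set
$$
z(t)=C_0,\quad L=1\quad\text{for semiconvex data},\qquad z(t)=\frac{C_0}{t+h},\quad L=|\log h|\quad\text{otherwise}.
$$
Then $Z_k^n\ge-z(t)$ for $t\in[t^n,t^{n+1}]$. Moreover $1\le z\le C/(t+h)$ and $\int_0^Tz\le CL$.

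We shall compare $v^n_k$ with grid functions $\phi$ such that $|D_0\phi|\le50\gamma_0$. By (CFL), at an active node $(v-\phi)_k^{n+1}$ is a convex combination of $(v-\phi)^n_{k-1},(v-\phi)^n_k,(v-\phi)^n_{k+1}$, plus
\begin{equation}
\Delta t\big[(\sigma(v_k^n)+\eps)D^2\phi_k^n+(D_0\phi_k^n)^2\big]-(\phi_k^{n+1}-\phi_k^n).\label{eq:comp}
\end{equation}

We work with an interpolant $\tv$ fitted to the interfaces. For $t\in[t^n,t^{n+1})$, the nodes active at step $n$ and the points $\zeta_h(t)$ divide the numerical support into cells. Let $\tv(\cdot,t)$ be continuous, affine on each cell and zero outside, with values at active nodes affine in $t$. Then $\tv$ is $\gamma_0$-Lipschitz in $x$ and $|\tv-v_h|\le Ch$. It is continuous in time, except for a jump at $T_h^*$ within $\cO(h)$ of the hole.

Let $\Lambda_j$ be the hat function of the active node $x_j$ on this mesh, and write $Z_j=Z_j^n$. On each cell let $w^\circ$ be the slope of that cell at time $t^n$. Let $\mu(\cdot,t)$ be the affine interpolant of $|Z_j|$ between active nodes, extended as a constant in each layer and by zero outside the support.

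At an active endpoint $x_j$ of a cell, the right-hand side of the difference equation \eqref{eq:scheme} equals $(w^\circ)^2+\chi_jZ_j$, where $|\chi_j-\sigma(v_j^n)-\eps|\le\gamma_0h$. In particular $\chi_j\asymp v_j^n+h$. On that cell,
\begin{equation}
\partial_x\tv=w^\circ+(t-t^n)\sum_j\chi_jZ_j\Lambda_j',\qquad \partial_t\tv=(w^\circ)^2+\sum_j\chi_jZ_j\Lambda_j,\label{eq:interp}
\end{equation}
except that in a layer $\partial_t\tv$ has the additional term $(1-\Lambda_K)w^\circ(\partial_x\tv-w^\circ)=\cO(h\mu)$. From $|Z_j|\le Z_j+2z$ and $|Z_j|\le2\gamma_0/h$ we get
\begin{gather}
\int_J\mu\dd x\le C(1+|J|z(t))\quad\text{for every interval }J,\qquad\iint_{Q_T}\mu\le CL,\label{eq:mu}\\
\partial_t\tv\ge(\tv+h)(c|Z_j|-Cz)\quad\text{at active nodes},\qquad|\partial_t\tv|\le C(\tv+h)/h\quad\text{everywhere}.\label{eq:dt}
\end{gather}

\subsection{Estimates near the interfaces}
The first lemma says that a numerical interface which has started to move keeps a positive speed. We call $v^0$ \emph{nondegenerate} if
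\begin{equation}
\begin{array}{c}
v^0>0\text{ inside each patch, and for some $c_0>0$ one has $\partial_xv^0\le-c_0$ a.e.}\\
\text{near each right endpoint and $\partial_xv^0\ge c_0$ a.e.\ near each left endpoint.}
\end{array}\tag{ND}
\end{equation}

\begin{lem}\label{lem:slope}
Suppose that a numerical right interface $\zeta_h$ has speed at least $c_0>0$ at some time $t^{n_0}\ge t'>0$. Then there are $c,d_0>0$, depending on $c_0,t'$ but not on $h$, such that $\partial_x\tv\le-c$ on $(\zeta_h(t)-d_0,\zeta_h(t))$ for all $t\in[t^{n_0},T]$ at which $\zeta_h$ is tracked. Under (ND) this holds from $t=0$ on.
\end{lem}
\begin{proof}
Let $e_k^n=(\zeta^n-x_k-2h)_+$ and $Y_n=\max_{k\le K+1}\{w_k^n-A(e_k^n)^2\}$, with $A$ large and $h\le A^{-2}$. It suffices to show $Y_n\le-c$.

Let $k$ realize $Y_{n+1}$. For large $A$ the node $x_k$ is far from the left end of the patch. Let $K$ refer to step $n$. If $k>K$, then $Y_{n+1}\le Y_n$ because $e_K^n=e^n_{K+1}=0$. Otherwise, Proposition~\ref{prop:M}(i) and $e_k^{n+1}\ge e^n_k$ give
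\begin{equation}
Y_{n+1}\le Y_n+A\big(2\mathsf ah^2+4\mathsf b_-h(e_k^n+h)\big).\label{eq:Y}
\end{equation}

For times after $t'$ we have $Z\ge-C$. Hence each slope $w_j$ exceeds the slope in the layer by at most $C(e_j+h)$. It follows that $Y_{n_0}\le-c_0+C/A$ and that $e_k^n\le e_k^{n+1}\le C/A$.

If $w_{k-1}^n\le Y_n$, then $w^n_{k-1},w^n_k,w^n_{k+1}\le Y_n+A(e_k^n)^2$, and so $Y_{n+1}\le Y_n$. If not, all slopes $w_j^n$ with $k-1\le j\le K+1$ are at least $-\varrho$, where $\varrho=|Y_n|+C/A$. Then $v_{k-1}^n,v_k^n\le C\varrho/A$, so $\mathsf a\le C\beta(\varrho/A+h)$ and $\mathsf b_-\le C\beta h\varrho$. In all cases
$$
Y_{n+1}\le Y_n+C\Delta t\,(|Y_n|+1/A),
$$
with $C$ independent of $A$. For large $A$, Gronwall's lemma gives $Y_n\le-c$.

Under (ND) we have $Y_0\le-c_0$ for large $A$, and \eqref{eq:Y} gives $Y_{n+1}\le Y_n+CA\Delta t$. Thus $Y_n\le-c_0/2$ on a fixed initial time interval, after which the first part applies.
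\end{proof}

The second lemma converts a gap between interfaces into a positive value of the pressure. The idea goes back to \cite{DBH84,HL87}.

\begin{lem}\label{lem:gap}
Let $(F,\xi)$ be $(\tv,\zeta_{h,r})$ or $(v,\zeta_r)$. Let $\xi'$ be a continuous nondecreasing function with $\xi'(0)\ge\xi(0)$. Suppose $E=\max_{[0,T]}(\xi-\xi')>0$, and $E\ge\sqrt h$ in the discrete case. Then there is a point with $x-\xi'(t)\ge E/4$ and $F(x,t)\ge cE^2$.
\end{lem}
\begin{proof}
Consider the discrete case, and let the maximum be attained at $t_2$. During the last $E/2$ of its displacement before $t_2$, the curve $\xi$ stays beyond $\xi'(t_2)+E/2$. At some step $n$ of this period its speed satisfies $\dot\xi\ge cE/\sqrt{t^n+h}$. The lower bound on $Z$ gives $\tv(\xi(t^n)-e,t^n)\ge\dot\xi e-Ce^2/(t^n+h)$. Take $e=c'E\sqrt{t^n+h}$ with $c'$ small. The exact case follows by letting $h\to0$.
\end{proof}

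\section{The linearized equation}\label{sec:lin}
In this section $f$ is $\gamma_0$-Lipschitz with $0<\inf f\le f\le M+1$. We let $q(\cdot,t)=\cS(t)f$ be the classical solution of \eqref{eq:v} with datum $f$; it satisfies the same bounds. Times range over a fixed bounded interval. \emph{No constant depends on $\inf f$.} Put
$$
\ell(r,\tau)=\min\{r,\sqrt{r\tau}\},\qquad
\omega(r,\tau,d)=\Big(1+\frac{d^2}{r\tau}\Big)^{-\alpha}\exp\Big(-c\,\frac{d^{1/2}}{(\tau(r+\tau))^{1/4}}\Big).
$$

\subsection{Estimates for positive solutions}
We start with two barriers. The first is $f(x_0)\pm(\gamma_0\sqrt{(x-x_0)^2+R^2}+Bt)$ on $[0,\tau]$, with $R=C\tau+\sqrt{\tau f(x_0)}$ and $B=C(1+f(x_0)/R)$. It gives, for times in either order,
\begin{equation}
|q(x,t')-q(x,t)|\le C\big(|t'-t|+\sqrt{|t'-t|\,q(x,t)}\big).\label{eq:holder}
\end{equation}
The second is the subsolution $B(t)(R^2-(x-x_0)^2)$ with $B'=-CB^2$. It gives
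\begin{equation}
q(\cdot,t)\ge A\ \text{ on }[x_0-R,x_0+R]\quad\Longrightarrow\quad q(x_0,t+\tau)\ge\frac A{1+CA\tau/R^2}.\label{eq:retain}
\end{equation}
Both estimates pass to the limit and hold for $v$. Taking $A=f(x_0)/2$ and $R=A/\gamma_0$, and noting that $\ell$ is $1$-Lipschitz in $r$, we obtain
\begin{equation}
\ell(f(y),\tau)\le C\big(\sqrt{q(x_0,\tau)\tau}+|y-x_0|\big).\label{eq:ell}
\end{equation}

The next lemma is a version of the Aronson-Caffarelli inequality \cite{AC83}.

\begin{lem}\label{lem:AC}
Let $0<p<\alpha$ and $q(x_0,\tau)\le r$. Then for all $R\ge\sqrt{r\tau}$,
$$\int_{|y-x_0|\le R}f^p\dd y\le C_pR\,(R^2/\tau)^p .$$
\end{lem}
\begin{proof}
By \eqref{eq:retain}, for each $t\le\tau$ there is a point within $R_0=C\sqrt{r\tau}$ of $x_0$ where $q(\cdot,t)\le2r$. We may enlarge $R$ by a fixed factor, so assume that $R/R_0$ is large.

Let $\psi=U(q)^{p/\alpha}\asymp q^p$ and $F=q^{(p+1)/2}$. Since $\psi$ is a strictly concave power of the density, $\partial_t\psi\ge\partial^2_{xx}\Pi+c|\partial_xF|^2$, where $\Pi=\int_0^q\sigma\dd\psi\in[0,CF^2]$. Set
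$$\chi=(1-|x-x_0|/R)_+,\qquad Y=R^{-1}\int\psi\chi,\qquad D=\int|\partial_xF|^2\chi .$$
Then $RY'\ge cD-CF(x_0)^2/R$. The Cauchy-Schwarz and Jensen inequalities give
$$
F(x_0)^2\le Cr^{p+1}+CR_0D,\qquad Y^{1+1/p}\le\frac CR\int F^2\chi\le CF(x_0)^2+CRD .
$$
Hence $R^2Y'\ge cY^{1+1/p}-Cr^{p+1}$. Since $Y$ does not blow up before time $\tau$, we have $Y(0)\le C(r+R^2/\tau)^p$.
\end{proof}

Let $\Gamma(x,t;y,t')\ge0$ be the fundamental solution of the linearized density equation $\partial_t\rho=\partial^2_{xx}(\sigma(q)\rho)$. It has unit mass in $x$ and solves $\partial_{t'}\Gamma+\sigma(q)\partial^2_{yy}\Gamma=0$.

\begin{lem}\label{lem:green}
Let $(g,G)$ be one of the following pairs of functions of $y$:
\begin{align*}
g&=\Gamma(x_0,\tau;y,0),& G&=\omega(r,\tau,|y-x_0|)/\ell(r,\tau),&& r=q(x_0,\tau);\\
g&=\int_{x_1}^{x_2}\Gamma(x,\tau;y,0)\dd x,& G&=\omega(r,\tau,\dist(y,[x_1,x_2])),&& r\ge\max_iq(x_i,\tau).
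\end{align*}
Then $|g|+\ell|g'|+\ell^2|g''|\le CG$, where $\ell=\ell(f(y),\tau)$.
\end{lem}
\begin{proof}
Let $\cL=\partial_t-\partial_x(\sigma(q)\partial_x\,\cdot\,)$. Suppose that $\cL H=0$, $0\le H\le1$, and $H(\cdot,0)=0$ for $|x-x_0|<d$. In Steps 1 and 2 we prove
\begin{equation}
H(x_0,\tau)\le C\omega(r,\tau,d),\qquad r=q(x_0,\tau).\label{eq:H}
\end{equation}

\noindent{\bf Step 1: the exponential factor.} For $|x-x_0|\le d$ and $t\le\tau$ we have $|\partial_x\sigma(q)|\le C$ and, by \eqref{eq:holder}, $\sigma(q)\le C(r+\tau+d)$. Let $\lambda=(\tau(r+\tau+d))^{-1/2}$. Then $e^{Ct/\tau}\cosh(\lambda(x-x_0))/\cosh(\lambda d)$ is a supersolution. Thus $H\le Ce^{-\lambda d/2}$ for $|x-x_0|\le d/2$. This is at most a constant times the exponential in $\omega$.

\noindent{\bf Step 2: the algebraic factor.} Let $A=d^2/\tau$; we may assume $r<A$. Put
$$k=\max\{2,\alpha\},\qquad Y=(U(q)/A^\alpha)^{1/k},\qquad \chi=4(x-x_0)^2/d^2,\qquad X=Y+\chi .$$
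Since $\cL U(q)=0$, we have $\cL Y=(k-1)\sigma Y_x^2/Y$. Therefore
$$
\frac{\cL X^k}{kX^{k-1}}=(k-1)\sigma\Big[\frac{\chi Y_x^2}{YX}-\frac{2Y_x\chi'+\chi'^2}X\Big]-\sigma\chi''-\chi'\partial_x\sigma(q).
$$
Now $|\partial_x\sigma(q)|\le C\sigma|Y_x|/Y$ and $\chi'^2=16\chi/d^2$. So the right-hand side is at least
$$
\sigma\Big[\frac{\chi Y_x^2}{YX}-C\frac{|Y_x|\sqrt\chi}{Yd}-\frac C{d^2}\Big]\ge-C\frac{\sigma X}{Yd^2}.
$$
Where $q\le A$ we have $Y\asymp(q/A)^{\alpha/k}\ge q/A$, so the last expression is at least $-CX/\tau$. Hence $e^{Ct/\tau}X^k$ is a supersolution in $\{|x-x_0|<d/2,\ q<A\}$. It is at least $c$ on the lateral boundary of this set. By Step 1 and the maximum principle, $H(x_0,\tau)\le Ce^{-\lambda d/2}(r/A)^\alpha$. This proves \eqref{eq:H}.

\noindent{\bf Step 3: derivatives.} Consider a point where $q=r'$, and let $\ell'=\ell(r',\tau)$. By \eqref{eq:holder}, $q\asymp r'$ on a cylinder of width $c\ell'$ and duration $c\ell'^2/r'$ at that point. After rescaling to unit size, the coefficient $\sigma(q)/r'$ is uniformly elliptic, uniformly Lipschitz in space and uniformly $\frac12$-H\"older in time. The interior gradient and Schauder estimates \cite{LSU} therefore hold there with uniform constants.

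For $t'\le\tau/2$, the function $W=\int_x^\infty\Gamma(x',t;y,t')\dd x'$ solves $\cL W=0$ with datum $1_{\{x<y\}}$ at time $t'$. Apply \eqref{eq:H} to $W$ or to $1-W$. In the second case this gives $\int_{x_1}^{x_2}\Gamma(x,\tau;y,t')\dd x\le CG(y)$. In the first case we apply it throughout the cylinder below $(x_0,\tau)$, or simply use $W\le1$ if $|y-x_0|\le\sqrt{r\tau}$. The gradient estimate then gives $\Gamma(x_0,\tau;y,t')\le CG(y)$.

By \eqref{eq:ell}, $G$ varies by a bounded factor within distance $c\ell(f(y),\tau)$ of $y$. The Schauder estimate in the variables $(y,t')$ concludes the proof.
\end{proof}

\subsection{The error formula}
Fix $0<\delta\le h$ and set $V=\tv+\delta$. We join $v^0$ to the numerical solution by a continuous path $s\mapsto(f_s,t(s))$. First, at $t(s)=0$, the function $f_s$ goes affinely from $v^0$ to $V(\cdot,0)$. Afterwards $t'(s)=1$ and $f_s=V(\cdot,t(s))$, except that at $t(s)=T_h^*$ we insert an affine segment across the discontinuity of $V$. We call these two segments \emph{jumps}. Define measures on $\R$ by
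$$
\nu_s=|\partial_sU(f_s)|\dd y\ \text{ on jumps},\qquad
\nu_s=hV^{\alpha-1}\mu\dd y+\delta^\alpha\sum|\dot\zeta_h|\,\mathrm{Dirac}_{\zeta_h}\ \text{ otherwise},
$$
where the sum is over the tracked interfaces. Given a final time $t_1$, put
$$\tau=t_1-t(s),\qquad q_s=\cS(\tau)f_s .$$
Then $q_s(x)$ is continuous in $(x,s)$, and $q_s=v(\cdot,t_1)$ at the start of the path.

\begin{prop}\label{prop:error}
Let $\mathcal M(s)$ be $U(q_s(x_0))$ or $\int_{x_1}^{x_2}U(q_s)\dd x$. Let $r,G$ be as in the corresponding case of Lemma~\ref{lem:green}, with $f=f_s$. Where $r\tau\ge h^2/4$,
$$
|\mathcal M'(s)|\le C(1+h/\tau)\int G\dd\nu_s\qquad\text{a.e.}
$$
On jumps the factor $1+h/\tau$ can be omitted.
\end{prop}
\begin{proof}
{\bf Step 1: differentiation.} The difference of two positive densities solves $\partial_t\rho=\partial^2_{xx}(\bar\sigma\rho)$, where $\bar\sigma$ is a difference quotient of $\Phi$. As the two solutions approach each other, $\bar\sigma\to\sigma(q)$ with uniform ellipticity and H\"older bounds. The corresponding kernels therefore converge to $g$ in $W^{1,1}(\R)$.

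On jumps this gives $\mathcal M'=\int g\,\partial_sU(f_s)$, which suffices. Elsewhere, apply it to the solutions starting from $V(t+\eta)$ and from $\cS(\eta)V(t)$. The flux $U(q)\partial_xq$ of $\cS(\eta)V(t)$ is bounded and converges weakly to $U(V)\partial_xV$ as $\eta\to0$. Hence $\mathcal M$ is locally Lipschitz and
$$
\mathcal M'=\int gU'(V)\partial_tV+g'U(V)\partial_xV=\int\varphi\,(\partial_tV-|\partial_xV|^2)+\psi'\partial_xV,
$$
where $\varphi=gU'(V)$ and $\psi=gU(V)=\sigma(V)\varphi$.

\noindent{\bf Step 2: consistency.} Insert \eqref{eq:interp} and integrate $\psi'w^\circ$ by parts. Since $\chi_j=\sigma(V)+\cO(h)$ on the support $I_j$ of $\Lambda_j$, we find
\begin{gather*}
\mathcal M'=\sum_jZ_j\mathcal E_j-\sum\psi(\zeta_h)|\dot\zeta_h|+\cO\Big(\int(h|\varphi|+h^2|\psi'|)\textstyle\sum_j|Z_j|1_{I_j}\Big),\\
\mathcal E_j=\int\psi\Lambda_j-h\psi(x_j)+(t-t^n)(\sigma(v_j^n)+\eps)\int\psi'\Lambda_j' .
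\end{gather*}
Lemma~\ref{lem:green} gives $|\varphi|\le CGV^{\alpha-1}$ and $|\psi'|\le CGV^{\alpha-1}(1+\sqrt{V/\tau})$. Also, $G$ varies by a bounded factor on $I_j$ because $r\tau\ge h^2/4$.

If $v_j^n\le10\gamma_0h$, then $V\le Ch$ and $|\psi|\le Ch|\varphi|$ on $I_j$. Hence $|\mathcal E_j|\le Ch\int_{I_j}(|\varphi|+|\psi'|)$.

If $v_j^n>10\gamma_0h$, both cells of $I_j$ have length $h$, and $V\asymp v_j^n$ on them. Then $\mathcal E_j$ vanishes for affine $\psi$, so $|\mathcal E_j|\le Ch^2\operatorname{osc}_{I_j}\psi'$. From $\psi'=g'U(V)+\varphi\partial_xV$ we get
$$
\operatorname{osc}_{I_j}\psi'\le C\sup_{I_j}\big(h|g''|V^\alpha+h|g'|V^{\alpha-1}+|\varphi|\big)\le C(1+h/\tau)\sup_{I_j}GV^{\alpha-1}.
$$
In both cases $|\mathcal E_j|\le Ch(1+h/\tau)\int_{I_j}GV^{\alpha-1}$. The coefficient of $|Z_j|$ in the remainder obeys the same bound. Finally, $V$ is affine and positive on each cell, so the integral of $V^{\alpha-1}$ over a cell is comparable to its integral over the middle half. Thus $\sum_j|Z_j|\int_{I_j}GV^{\alpha-1}\le C\int GV^{\alpha-1}\mu$.
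\end{proof}

The following consequence is the starting point of both pressure estimates.

\begin{prop}\label{prop:reduce}
Let $K_0$ be a large constant, let $(x_0,t_0)\in\overline{Q_T}$, and define $q_s$ with final time $t_0$. Either $|v-\tv|(x_0,t_0)\le CK_0h$, or there are $r\ge\max\{K_0h,v(x_0,t_0),\tv(x_0,t_0)/2\}$ and a parameter interval $\cI$ on which $q_s(x_0)\le r$, such that
\begin{equation}
|v-\tv|(x_0,t_0)\le C\min\Big\{r,\ Lh+\int_\cI\!\int\cK\dd\nu_s\dd s\Big\}.\label{eq:reduce}
\end{equation}
Here $\cK=(r+d^2/\hta)^{-\alpha}e^{-c\sqrt{d/\hta}}$, $d=|y-x_0|$ and $\hta=t_0+r-t(s)$.
\end{prop}
\begin{proof}
Let $r_*=\tv(x_0,t_0)+h$ and $\tau_*=h^2/r_*\in[ch^2,h]$. By \eqref{eq:dt} and \eqref{eq:holder}, during the last time interval of length $\tau_*$ both the scheme and the exact flow change the value at $x_0$ by $\cO(h)$. So we may assume $t_0>\tau_*$ and stop the path at $\tau=\tau_*$. Then $\Theta(s)=q_s(x_0)$ goes from $v(x_0,t_0)$ to $\tv(x_0,t_0)+\cO(h)$.

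Let $r=\max\Theta$. We may assume $r\ge K_0h$, and then $r_*\le2r$. Let $\cI$ be a maximal interval around a maximum point on which $\Theta\ge r/2$. Either $\cI$ is the whole path or $\int_\cI|\Theta'|\ge r/2$. Thus $\operatorname{osc}\Theta\le\min\{r,2\int_\cI|\Theta'|\}$. On $\cI$, Proposition~\ref{prop:error} gives
$$
|\Theta'|\le C\int k\dd\nu_s,\qquad k=r^{1-\alpha}(1+h/\tau)\,\omega(r,\tau,d)/\ell(r,\tau).
$$

Fix a small $c_1$. If $\tau\ge c_1r$, then $k\le C\cK$. If $\tau\le c_1r\le d$, the exponential in $\omega$ absorbs all powers of $r/\tau$ and $d/r$. So again $k\le C\cK$, after decreasing $c$.

In the remaining region $\tau,d\le c_1r$, we have $f_s\asymp r$ by \eqref{eq:holder}. In particular this region contains no interface. The jumps contribute at most $Ch$ there. By \eqref{eq:mu}, the rest contributes at most
$$
Ch\int_{\tau_*}^{\min\{r,t_0\}}\Big(1+\frac h\tau\Big)\Big(\frac1{\sqrt{r\tau}}+z(t_0-\tau)\Big)\dd\tau
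\le Ch\Big(L+\frac h{\sqrt{r\tau_*}}+h|\log h|\sup z\Big)\le CLh.\qedhere
$$
\end{proof}

\section{Convergence rates for the solution and interfaces}\label{sec:general}
Recall that $L=1$ for semiconvex data and $L=|\log h|$ otherwise. Set
$$
E_h=\begin{cases}Lh^{1/2},&m<3,\\ Lh^{1/2}|\log h|,&m=3,\\ Lh^{1/(m-1)},&m>3,\end{cases}\qquad\quad
\theta=\min\Big\{\frac23,\frac2{m+1},\frac1{m-1}\Big\}.
$$
Let $\hat L=L|\log h|$ if $m\in\{2,3\}$, and $\hat L=L$ otherwise.

\begin{theo}\label{th:general}
For every Lipschitz datum with one or two patches, the external interfaces satisfy
\begin{equation}
\|\zeta_{h,l}-\zeta_l\|_{L^\infty(0,T)}+\|\zeta_{h,r}-\zeta_r\|_{L^\infty(0,T)}\le CE_h.\label{eq:zeta}
\end{equation}
Everywhere in $\overline{Q_T}$,
\begin{equation}
|v_h-v|\le C\hat L\,h^{\ba}\,(v+h^\theta)^{-(\ba-1/2)_+}\le C\hat L\,h^\theta .\label{eq:press}
\end{equation}
\end{theo}

In the proof we take $\delta=h$. Let $a=\ba$; when $\alpha=1$ we also allow $a=3/4$. Put
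$$
p=\alpha-a,\qquad b=(a-\tfrac12)_+,\qquad\Omega(r)=Lh^ar^{-b},
$$
and multiply $\Omega$ by $|\log h|$ if $a=\alpha\in\{\frac12,1\}$. Note that $p>0$ implies $b>0$. We first bound the accumulated residual.

\begin{lem}\label{lem:source}
Let $h\le r\le C$ and $t_1\le C$. Let $\cI$ be a parameter interval on which $\hta=t_1-t(s)\ge h$. Let $I$ be a point, or an interval with $8h\le|I|\le\sqrt{rt_1}$, and let $d=\dist(y,I)$. If $p>0$, assume for $s\in\cI$ that
\begin{equation}
\int_{\{d\le R\}}f_s^p\dd y\le CR\,(R^2/\hta)^p\qquad\text{for all }R\ge|I|+\sqrt{r\hta},\label{eq:hyp}
\end{equation}
and, if $I$ is not a point, that $f_s\le Cr$ on $\{d\le|I|\}$. Then
$$
\int_\cI\!\int\cK_0\dd\nu_s\dd s\le C\sqrt{t_1}\,\Omega(r),\qquad\text{where }\cK_0=(r+d^2/\hta)^{-\alpha}e^{-c(d^2/\hta)^{1/4}} .
$$
\end{lem}
\begin{proof}
Let $\cI'\subset\cI$ and $J\subset\R$ be intervals with $|J|\ge h$, and let $J'$ be the $4h$-neighbourhood of $J$. We claim
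\begin{equation}
\int_{\cI'}\nu_s(J)\dd s\le CLh^a\sup_{s\in\cI'}\int_{J'}(f_s+h)^p\dd y,\label{eq:nu}
\end{equation}
with an extra factor $|\log h|$ if $a=\alpha=1$.

An active node stays active, and there \eqref{eq:dt} gives $V^{\alpha-1}|Z_j|\le CV^{\alpha-2}\partial_tV+CzV^{\alpha-1}$. If $p=0$, integrate this in time and use $V\ge h$. If $p>0$, integrate instead
$$hV^{\alpha-1}|Z_j|\le h^aV^p|Z_j|\le Ch^a(\partial_tV^p+zV^p).$$
Summing over nodes bounds the main part of $\nu_s$. The Dirac masses contribute at most $Ch^\alpha|J|$, because the interfaces are monotone. Along a jump, $U(f_s)$ varies by at most $Ch(f_s+h)^{\alpha-1}$. This proves \eqref{eq:nu}.

If $p=0$, replace $\hta$ by $t_1$ in $\cK_0$ and sum \eqref{eq:nu} over intervals of length $h$. The result follows, since the integral in $y$ of this majorant is
$$
|I|r^{-\alpha}+2\sqrt{t_1}\int_0^\infty(r+\xi^2)^{-\alpha}e^{-c\sqrt\xi}\dd\xi\le C\sqrt{t_1}\,r^{-b},
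$$
with an extra factor $|\log h|$ if $\alpha=\frac12$.

Now let $p>0$. If $I$ is not a point, the set $\{d\le|I|/2\}$ contributes at most $CLh^ar^{-a}|I|\le C\sqrt{t_1}\Omega(r)$. Split the rest into dyadic ranges $\hta\asymp B$, and then at the radii $R_i=2^i(|I|+\sqrt{rB})$, $i\ge0$. On the piece with outer radius $R_i$ we have $r+d^2/\hta\ge cR_i^2/B$. By \eqref{eq:hyp} and \eqref{eq:nu} this piece contributes at most
$$CLh^aR_i(R_i^2/B)^{-a}\le C2^{-2bi}\sqrt B\,\Omega(r).$$
Summing over $i$ and over $B\le t_1$ gives the result.
\end{proof}

\begin{proof}[Proof of \eqref{eq:press}]
Take $a=\ba$ and apply Proposition~\ref{prop:reduce}. We use Lemma~\ref{lem:source} with $I=\{x_0\}$ and $t_1=t_0+r$. If $\tau=t_0-t(s)\ge r$, hypothesis \eqref{eq:hyp} follows from Lemma~\ref{lem:AC}. If $\tau\le r$, it follows from the bound $f_s\le C(r+d)$ given by \eqref{eq:holder}. Since $\cK\le\cK_0$ for a suitable $c$, we get
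$$|v-\tv|(x_0,t_0)\le C\min\{r,\hat Lh^ar^{-b}\},\qquad r\ge v(x_0,t_0).$$
As $\theta=a/(1+b)$, distinguishing $r\le h^\theta$ from $r\ge h^\theta$ gives \eqref{eq:press}.
\end{proof}

Combining \eqref{eq:press} with Lemma~\ref{lem:gap} would give only the order $\theta/2$ for the interfaces. To get the sharp order, we estimate how far mass can travel along the path.

\begin{proof}[Proof of \eqref{eq:zeta}]
Take $a=3/4$ if $\alpha=1$, and $a=\ba$ otherwise. Let $(F,\xi)$ be one of $(v,\zeta_r)$ and $(\tv,\zeta_{h,r})$, and let $(F',\xi')$ be the other. Let $E=\max(\xi-\xi')$. We may assume $E\ge K_0\sqrt h$ with $K_0$ large.

\noindent{\bf Step 1: choice of an interval.} If $b=0$, let $(x_0,t_0)$ be the point given by Lemma~\ref{lem:gap}. If $b>0$, choose it so that $F^b\,(x-\xi'(t))_+$ is at least half its supremum. Put $r=F(x_0,t_0)$ and $\rho=x_0-\xi'(t_0)\le E$. In both cases Lemma~\ref{lem:gap} gives
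\begin{equation}
r^b\rho\ge cE^{2b+1},\qquad r\ge cE^2\ge cK_0^2h.\label{eq:pick}
\end{equation}
Since $r\le\gamma_0^2t_0$, we have $t_1:=t_0+h\le2t_0$.

Up to an error $\cO(h)$, the function $F(\cdot,t_0)$ has second derivative at least $-C/t_0$. So on one side of $x_0$ it is at least $r-Ch-C(x-x_0)^2/t_0$. We obtain an interval $I$ with endpoint $x_0$ such that
$$
|I|=c\min\{\rho,\sqrt{rt_1}\}\le\rho/4,\qquad F(\cdot,t_0)\ge r/2\ \text{ and }\ F'(\cdot,t_0)=0\ \text{ on }I.
$$
If $b>0$, we also have $\tv\le Cr$ for $y\ge x_0-\rho/2$ and $t\le t_0$. This follows from the choice of $(x_0,t_0)$ if $F=\tv$, and $\tv$ vanishes there if $F=v$.

\noindent{\bf Step 2: transport of mass.} We claim
\begin{equation}
|I|\le C\big(h+\sqrt{t_1}\,\Omega(r)\big).\label{eq:I}
\end{equation}
We may assume $|I|\ge8h$. Use the path up to $t(s)=t_0$, with final time $t_1$. Then $q_s$ joins $\cS(h)v(t_0)$ to $\cS(h)V(t_0)$. Extend it at both ends by the exact flow over a time $h$, so that it joins $v(t_0)$ to $V(t_0)$. For all $[x_1,x_2]\subset I$,
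\begin{equation}
\Big|\partial_s\int_{x_1}^{x_2}U(q_s)\Big|\le B(s)\big(r^\alpha+U(q_s(x_1))+U(q_s(x_2))\big).\label{eq:transport}
\end{equation}
On the extensions this holds with $B=\gamma_0$. Elsewhere it holds with $B=C\int\cK_0\dd\nu_s$. Indeed, apply Proposition~\ref{prop:error} with $\bar r=r+q_s(x_1)+q_s(x_2)$ in place of $r$, and note that $G\le\bar r^\alpha\cK_0$.

Run along this path from the end which corresponds to $F'$, where $q_s\le h$ on $I$. Move both endpoints of $I$ inwards with speed $B(s)$. This motion compensates the last two terms in \eqref{eq:transport}. Fix a small $\eta$. As long as $\int B\le\eta|I|$, the shrinking interval has length at least $|I|/2$ and carries mass at most $(U(h)+\eta r^\alpha)|I|$. For $\eta$ small and $K_0$ large, this forces $\min_Iq_s<r/2$.

At the other end of the path $q_s\ge r/2$ on $I$. So $\int B$ reaches $\eta|I|$ on an initial portion of the path, along which $\min_Iq_s\le r$. By Lemma~\ref{lem:AC} and Step 1, Lemma~\ref{lem:source} applies to this portion. Hence $\eta|I|\le2\gamma_0h+C\sqrt{t_1}\Omega(r)$, which is \eqref{eq:I}.

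\noindent{\bf Step 3: conclusion.} We have $h\le C\Omega(r)$, $t_1\ge h$, and $r/h$ is large. So \eqref{eq:I} gives $\rho\le C\Omega(r)$ or $\sqrt r\le C\Omega(r)$. In either case \eqref{eq:pick} yields $E^{2b+1}\le Cr^b\Omega(r)$. For $m<3$ this reads $E^{2a}\le CLh^a$ with $2a>1$. For $m\ge3$ we have $b=0$. In all cases $E\le CE_h$.
\end{proof}

\begin{rmk}
The measures $\partial^2_{xx}v_h$ and $\partial^2_{xx}v$ have total mass at most $CL$ in $Q_T$. Integrating by parts gives $\|\partial_xv_h-\partial_xv\|^2_{L^2(Q_T)}\le CL\|v_h-v\|_{L^\infty(Q_T)}$. So the convergence of gradients proved in \cite{M16} also has a rate.
\end{rmk}

\section{Nondegenerate data and the hole-filling problem}\label{sec:first}
\subsection{First order convergence}
\begin{theo}\label{th:first}
Let $v^0$ have one or two patches and satisfy (ND). Then
$$
\|v_h-v\|_{L^\infty(Q_T)}+\|\zeta_{h,l}-\zeta_l\|_{L^\infty(0,T)}+\|\zeta_{h,r}-\zeta_r\|_{L^\infty(0,T)}\le CLh,
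$$
whether or not the hole fills before $T$. In particular the error is $\cO(\Delta x)$ for semiconvex data.
\end{theo}

This covers the colliding Barenblatt profiles computed in \cite{M16}. The order cannot be improved, since $v$ has a moving corner and $v_h$ is piecewise linear on a fixed grid. We assume (ND) in the rest of this subsection.

\begin{lem}\label{lem:regions}
There is $d_0>0$ such that, on the numerical support:
\begin{enumerate}
\item[(i)] $\tv\ge ce$ at distance $e\le d_0$ from a tracked interface of the patch;
\item[(ii)] $\tv\ge c(\dist(x,\mathcal H)+t-T_h^*)$ if $t\ge T_h^*$ and $\dist(x,\mathcal H)\le d_0$, where $\mathcal H$ is the numerical hole at time $T_h^*$;
\item[(iii)] $\tv\ge c$ elsewhere.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma~\ref{lem:slope} gives (i). At a point as in (iii), either $v^0\ge c$, or at an earlier time the point was at distance $d_0$ from an interface and (i) applied. The lower bound persists by \eqref{eq:retain} and uniform convergence.

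For (ii), note that $h<|\mathcal H|\le3h/2$. Let $\phi=c_1\dist(x,\mathcal H)+c_2(t-T_h^*)$. The absolute values of the two slopes of $\phi$ at any node add up to at least $c_1/2$. So $|D_0\phi|\ge c_1/4$ or $hD^2\phi\ge c_1/2$. As $D^2\phi\ge0$, the expression \eqref{eq:comp} is nonnegative for small $c_2$. For small $c_1,c_2$, parts (i) and (iii) give $\phi\le\tv$ at the nodes at time $T_h^*$, and at distance $d_0+\cO(h)$ from $\mathcal H$ at later times. Thus $\phi\le\tv$ at all nodes in between. By convexity of $\phi$ it also holds between nodes.
\end{proof}

The next lemma controls the curvature along rays near an interface. It avoids the loss of a logarithm.

\begin{lem}\label{lem:ray}
Let $\zeta_h$ be a right interface tracked on $[0,t_2]$, and let $\hta=t_1-t$ with $t_1\ge t_2+h$. For every nonincreasing $\kappa\ge0$,
$$
\int_0^{t_2}\!\!\int_0^{d_0}\frac1{\hta}\,\kappa\Big(\frac e{\hta}\Big)\,\mu(\zeta_h(t)-e,t)\dd e\dd t\le CL\int_0^\infty\kappa .
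$$
\end{lem}
\begin{proof}
Use $e=\zeta_h(t)-x$ as the space variable, with active nodes at $e_j\ge h$. Set $P=\tv/e\in[0,\gamma_0]$ and $N=\int_0^e\mu\ge\frac12\sum_{e_j<e}h|Z_j|$.

\noindent{\bf Step 1: differential inequalities.} We claim that for $e\le d_0$,
\begin{equation}
c\mu-Cz\le\partial_tP\le C(\mu+N/e+z),\qquad\partial_eP=e^{-2}\sum_{e_j<e}e_jh|Z_j|+\cO(z).\label{eq:P}
\end{equation}
In the layer, $\partial_eP=0$, and \eqref{eq:interp} gives $\partial_tP=\chi_KZ_K(\zeta^n-x_K)/(\zeta_h(t)-x_K)^2$ with $\chi_K\asymp h$. So \eqref{eq:P} holds there.

Beyond the layer, $\chi_j\asymp e$ and $\partial_x\tv=w^\circ+\cO(e)$. Moreover $0<-w^\circ=\dot\zeta_h+\sum_{e_j<e}hZ_j$. Therefore
$$
e\,\partial_tP=\sum_j\chi_jZ_j\Lambda_j+|w^\circ|\sum_{e_j<e}hZ_j+\cO(e),\qquad
e^2\partial_eP=\sum_{e_j<e}e_jhZ_j+\cO(e^2).
$$
Since $Z_j=|Z_j|+\cO(z)$, this proves \eqref{eq:P}.

\noindent{\bf Step 2: integration along rays.} Define
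$$j(\lambda)=\int_0^{t_2}\mu(\lambda\hta,t)1_{\{\lambda\hta\le d_0\}}\dd t,\qquad J(\lambda)=\int_0^\lambda j .$$
The integral in the lemma equals $\int\kappa j$, so it suffices to prove $J(\lambda)\le CL\lambda$.

Along the part of the ray $e=\lambda\hta$ where $e\le d_0$, we have
$$\Big|\int(\partial_tP-\lambda\partial_eP)\dd t\Big|\le\gamma_0,\qquad \int N\,\frac{\dd t}{\hta}\le J(\lambda).$$
By \eqref{eq:P}, $\partial_eP\le2N/e+Cz$. With the lower bound on $\partial_tP$ this gives $cJ'\le2J+CL(1+\lambda)$. Hence $J(\lambda)\le CL\lambda e^{C\lambda}$.

For $\lambda\ge48$ we have $e\ge48h$ on the ray, so $\partial_eP\ge\frac1{16e}\int_{e/8}^{e/2}\mu-Cz$. With the upper bound on $\partial_tP$ this gives
$$
J(\lambda/2)-J(\lambda/8)\le C\big(j(\lambda)+J(\lambda)/\lambda+L\lambda\big).
$$
Here the times with $\lambda\hta>d_0$ contribute at most $(\lambda/d_0)\iint\mu\le CL\lambda$ to the left-hand side. Averaging over $\lambda\in[2R,4R]$ yields
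$$J(R)\le J(R/2)+CJ(4R)/R+CLR\qquad(R\ge24).$$
The number $S=\sup_\lambda J(\lambda)/\lambda$ is finite because $\mu$ is bounded. For any $R_0\ge24$, the two estimates give $S\le CLe^{CR_0}+S/2+CS/R_0$. Taking $R_0$ large gives $S\le CL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:first}]
Apply Proposition~\ref{prop:reduce} with $\delta=h^{1+1/\alpha}$. We must show that the integral in \eqref{eq:reduce} is at most $CLh$.

\noindent{\bf Step 1: negligible terms.} We have $\cK\le h^{-\alpha}$, $\int\cK\dd y\le Ch^{-\alpha}$ and $\delta^\alpha=h^{\alpha+1}$. So the Dirac masses, and the part of the initial jump outside the support, contribute $\cO(h)$. The same holds for the jump at $T_h^*$, whose total mass is $\cO(h^{\alpha+1})$.

\noindent{\bf Step 2: the kernel on the support.} Let $s\in\cI$, $\tau=t_0-t(s)$, and let $y$ be in the numerical support. We claim $r+d^2/\hta\ge c\hta$. This is clear if $\tau\le r$.

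If $\tau>r$, let $R=2d+\sqrt{r\tau}\ge K_0h$. It suffices to show $R\ge c\tau$, so assume $R\le d_0$. By Lemma~\ref{lem:regions}, $f_s\ge cR$ on a subinterval of $[x_0-R,x_0+R]$ of length $cR$. Lemma~\ref{lem:AC} with $p=\alpha/2$ then gives $R\le CR^2/\tau$, as required.

Also $V+h\le C(\hta+d)$ by \eqref{eq:holder}. Therefore
\begin{equation}
\cK\,V^{\ba-1}(V+h)^{\alpha-\ba}\le C\cK_1,\qquad\cK_1:=V^{\ba-1}\hta^{-\ba}e^{-c\sqrt{(d+V)/\hta}} .\label{eq:K1}
\end{equation}
On the support, the initial jump changes $U$ by at most $ChV^{\ba-1}(V+h)^{\alpha-\ba}$. It thus remains to prove that $\int\cK_1\dd y\le C$ over the initial support, and that $\iint\cK_1\mu\le CL$.

\noindent{\bf Step 3: the three regions of Lemma~\ref{lem:regions}.} In region (iii), $\cK_1\le C$ and \eqref{eq:mu} applies.

In region (i), $\cK_1\le C\hta^{-1}\kappa(e/\hta)$ with $\kappa(\lambda)=\lambda^{\ba-1}e^{-c\sqrt\lambda}$. This function is nonincreasing and integrable. That gives the bound at $t=0$, and Lemma~\ref{lem:ray} gives the space-time bound.

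In region (ii), $c(t_0-T_h^*)\le\tv(y,t_0)\le C(r+d)$. Hence
$$
\cK_1\le CV^{\ba-1}(\hta+d)^{-\ba}\le C(t-T_h^*)^{\ba-1}(t_0-T_h^*)^{-\ba}.
$$
The integral of the right-hand side over $(T_h^*,t_0)$ is bounded. Moreover $\int\mu\dd y\le C$ at these times, since $T_h^*\ge c$. This proves the pressure estimate.

\noindent{\bf Step 4: the interfaces.} Lemma~\ref{lem:regions}(i) passes to the limit, so it holds for $v$ at the external interfaces. If the exact and numerical interfaces differ by $E$ at some time, then one of $v,\tv$ is at least $c\min\{E,d_0\}$ at a point where the other vanishes. Thus $E\le CLh$.
\end{proof}

\subsection{The filling time}
For two patches, let $\hat\zeta_r\le\check\zeta_l$ be the internal interfaces and let $T^*$ be the time at which they meet. Set $E_h^*=E_h$ in general, and $E^*_h=Lh$ under (ND).

\begin{theo}\label{th:fill}
As long as both are defined, the numerical and exact internal interfaces differ by at most $CE_h^*$. If $T^*<T$, then for small $h$ the numerical hole fills before $T$ and
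$$|T_h^*-T^*|\le C(v^0)\,E_h^* .$$
\end{theo}
\begin{proof}
Evolve each patch separately on all of $[0,T]$, both exactly and numerically. The first statement is Theorem~\ref{th:general} or~\ref{th:first} for each patch.

Let $D=\check\zeta_l-\hat\zeta_r$ and let $D_h$ be its numerical counterpart, which is nonincreasing. Since $D(0)>0=D(T^*)$, one internal interface moves during some interval $[t',t'']\subset(0,T^*)$. Its numerical approximation therefore has speed at least $c$ at some time in this interval. Lemma~\ref{lem:slope} gives $D_h'\le-c$ on $[t'',T]$. Since $|D_h(T^*)|\le CE_h^*$, the function $D_h$ crosses the level $h$ within $CE_h^*$ of $T^*$. The crossing time differs from $T_h^*$ by at most $\Delta t$.
\end{proof}

\section{Optimality of the rates}\label{sec:opt}
We now take the pure PME, so that $\sigma(v)=(m-1)v$. Put $T_w=\frac1{2(m+1)}$ and $A(t)=(1-t/T_w)^{-1}$. The exact solution $A(t)x^2$ is the classical barrier for waiting times; see \cite{ACK83}.

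\begin{theo}\label{th:opt}
Let $m>1$, and let the mesh parameters satisfy (CFL).
\begin{enumerate}
\item[(a)] There is a class of one-patch data, with fixed $M$, $\gamma_0$ and support, over which the suprema of $\|v_h-v\|_{L^\infty(Q_T)}$ and of $\|\zeta_{h,r}-\zeta_r\|_{L^\infty(0,T)}$ are both at least $ch^{1/(m-1)}$.
\item[(b)] For the semiconvex datum $v^0=x^2(1-x^2)1_{[-1,0]}$, one has $\|\zeta_{h,r}-\zeta_r\|_{L^\infty(0,T)}\ge c\sqrt h$. After adding a suitable fixed second patch, $T^*-T_h^*\ge c\sqrt h$.
\item[(c)] For the semiconvex datum $v^0=x^2(1-x^2)1_{[-1,1]}$ and $T\ge T_w$, one has $\|v_h-v\|_{L^\infty(Q_T)}\ge ch^{1-\vartheta}$ for some $\vartheta=\vartheta(m)>0$.
\end{enumerate}
\end{theo}

Part (a) applies to any method which uses only the nodal values and the support of $v^0$.

\begin{proof}[Proof of (a)]
Let $\mathcal B$ be a Barenblatt pressure with initial support $[-1,1]$ and right interface $\xi$. Fix $1<X<\xi(T)$. For $0<\eta\le1$ let
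$$
v_\eta^0=\mathcal B(\cdot,0)+\eta\dist(x,h\mathbb Z\cup\{1,X\})\,1_{[1,X]} .
$$
All these data produce the same numerical solution. As $\eta\to0$ we have $v_\eta\to\mathcal B$ uniformly. By Lemma~\ref{lem:gap} with $\xi'=\max\{\xi,X\}$, the right interfaces satisfy $\zeta_\eta(T)\to\xi(T)$. It therefore suffices to separate $v_1$ from $\mathcal B$, and $\zeta_1(T)$ from $\xi(T)$.

The density of $v_1^0$ has extra mass $\mathfrak m\asymp h^\alpha$ spread over $[1,X]$. Let $\mathcal B'$ be the Barenblatt pressure with the same centre and time origin as $\mathcal B$, and with mass larger by $\mathfrak m$. At $t=0$,
$$\int_x^\infty U(v_1)\ge\int_x^\infty U(\mathcal B')\qquad\text{for all }x .$$
For $x\le1$ this follows from $\mathcal B'\ge\mathcal B$ and the equality of the total masses. For $x>1$ in the support of $\mathcal B'$, the left side is at least $\mathfrak m/2$ and the right side is $\cO(\mathfrak m^{1+\alpha})$. By the shifting comparison principle \cite{V83}, this ordering of mass distribution functions persists in time. Hence $\zeta_1(T)\ge\xi(T)+c\mathfrak m$.

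Let $E=\|v_1-\mathcal B\|_{L^\infty(Q_T)}$. Choose $c_1>0$ such that $\xi(T)-c_1(T-t)\ge\max\{\xi(t),X\}$ on $[0,T]$. The travelling wave $\big(E+c_1(\xi(T)-c_1(T-t)-x)\big)_+$ dominates $v_1$ on the parabolic boundary of $\{x>\xi(t)\}$, and hence inside. Thus $\zeta_1(T)\le\xi(T)+E/c_1$, and so $E\ge c\mathfrak m$.
\end{proof}

\begin{proof}[Proof of (b)]
Comparison with $A(t)\min\{x,0\}^2$ shows that $\zeta_r=0$ on $[0,T_w]$. We prove that $\zeta_{h,r}(t_0)\ge c(t_0)\sqrt h$ for each small $t_0>0$. We may assume $\zeta_{h,r}(t_0)\le\sqrt h$.

Take $\phi=(1+C_1t)(x^2+3\gamma_0h)$ with $C_1$ large and $t_0\le1/C_1$. Then \eqref{eq:comp} is nonpositive as long as $v^n\le\phi^n$. At inactive nodes, $v_k^{n+1}\le3\gamma_0h$. By induction $v^n\le\phi^n$, so $\tv\le Ch$ for $|x|\le\sqrt h$. Then \eqref{eq:dt} gives $\sum_n\Delta t|Z_j^n|\le C$ at these nodes, the sum being over active times before $t_0$.

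Next let $x_*$ be the last node active at $n=0$, and let $y=x_*-x\in[0,\frac12]$. For a grid time $t'\le t_0$ consider
$$\phi=c_1\big(y^2+\sqrt{8\eps t'}\,y+2\eps(t-t')\big),\qquad t\le t'.$$
For this $\phi$, \eqref{eq:comp} is nonnegative. We have $\phi\le2c_1y^2$ at $t=0$, and $\phi\le0$ at $y=0$. Also $\tv\ge c$ near $y=\frac12$. So for small $c_1$, comparison gives $\tv(x_k,t')\ge c\sqrt{ht'}\,y$.

Finally, integrate in time the identity
$$
v_k^n=(\zeta_r^n-x_k)\frac{\zeta_r^{n+1}-\zeta_r^n}{\Delta t}+\sum_{k<j\le K}(x_j-x_k)hZ_j^n .
$$
At nodes with $0<y\le\sqrt h/2$ we obtain $c(t_0)\sqrt h\,y\le(\zeta_{h,r}(t_0)+y+3h)^2$. Taking $y$ to be about a small multiple of $\sqrt h$ proves the claim.

Now add on the right a Barenblatt patch whose left interface reaches $0$ at a time $T^*<\min\{T,T_w\}$. By Theorem~\ref{th:first} this interface is computed with error $\cO(h)$. So $D_h(T^*)\le-c\sqrt h$. Since $|D_h'|\le2\gamma_0$, we get $T^*-T_h^*\ge c\sqrt h$.
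\end{proof}

\begin{proof}[Proof of (c)]
A direct computation shows that $Ax^2-A^7x^4$ is a subsolution where it is positive. Hence $Ax^2-A^7x^4\le v\le Ax^2$, and in particular $v(0,t)=0$ for $t<T_w$.

Let $\eta=h^{\theta/10}$. Define $A_0=1-\eta$, $B_0=0$ and
$$
A_{n+1}=A_n+2(m+1)\Delta tA_n^2,\qquad B_{n+1}=B_n+2\Delta tA_n\big((m-1)B_n+\eps\big).
$$
Consider times $t^n\le(1-\eta)T_w$. Summing the recursion for $1/A_n$ gives $\eta\le1/A_n-1/A(t^n)\le C\eta$. Thus $A(t^n)-A_n\ge\eta/2$ at all these times, and $A_n\asymp1/\eta$ at the last one. Bernoulli's inequality gives
$$
\eps\,(A_n/A_0)^{\frac{m-1}{m+1}}\le(m-1)B_n+\eps\le\eps A_n/A_0 .
$$

Choose a node $\rho>0$ with $\eta^8/8\le\rho^2\le\eta^8/4$. Then $v(\pm\rho,t^n)-A_n\rho^2\ge\eta^9/32$. By Theorem~\ref{th:general}, this exceeds $B_n+\|v_h-v\|_{L^\infty}$ for small $h$. So $\phi_k^n=A_nx_k^2+B_n$ is below $v_k^n$ at $x_k=\pm\rho$, and also on $[-\rho,\rho]$ at $n=0$. The expression \eqref{eq:comp} is nonnegative as long as $v^n\ge\phi^n$. By induction, $v^n\ge\phi^n$ on $[-\rho,\rho]$. At the last time step,
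$$
v_h(0,t^n)-v(0,t^n)\ge B_n\ge ch\,\eta^{-\frac{m-1}{m+1}}.\qedhere
$$
\end{proof}

\end{document}
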